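\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stationary hot spots and hidden symmetries\\ of convex conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

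\begin{document}

\maketitle

\begin{abstract}
A bounded convex domain $\Om\subset\RR^N$, initially at uniform temperature, is cooled through its boundary. Chamberland and Siegel conjectured that, if the hot spot does not move, then it is the only common fixed point of the isometries of $\Om$. We disprove this conjecture in every dimension $N\ge7$, by means of uniformly convex domains with real-analytic boundary.

We then characterize, in every dimension, the convex domains in which a given point remains critical for all semilinear heat equations. For this form of the problem, the conjectured symmetry holds if and only if $N\le 6$.
\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^N$ $(N\ge2)$ be a bounded convex domain containing the origin, and let $u$ solve
\begin{equation}\label{heat}
u_t=\De u\ \mbox{ in }\Om\times(0,\infty),\qquad u=0\ \mbox{ on }\pa\Om\times(0,\infty),\qquad u=1\ \mbox{ on }\Om\times\{0\}.
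\end{equation}
For $t>0$ the function $u(\cdot,t)$ is real-analytic and log-concave \cite{BL}. Hence it has exactly one critical point, where it attains its maximum. This point is the {\it hot spot}. It is {\it stationary} if it does not depend on $t$.

Our subject is the amount of symmetry that a stationary hot spot imposes on $\Om$. The corresponding question for a hypersurface is well understood. Ciraolo, Magnanini and Sakaguchi \cite{CMS} proved that one level surface parallel to $\pa\Om$ forces $\Om$ to be a ball, for minimizers of convex functionals and for solutions of fully nonlinear elliptic and parabolic equations. Their result grew out of the theory of stationary isothermic surfaces (see \cite{MS2,MS5} and, for unbounded domains, \cite{MPS}), where the method of moving planes is available. No such method is known when the stationary object is a single point.

Klamkin \cite{Kl} conjectured that a conductor with a stationary hot spot is centrally symmetric. Gulliver and Willms \cite{GW} and Kawohl \cite{Ka} observed that the equilateral triangle is a counterexample. Chamberland and Siegel \cite{CS} then called a subgroup of $O(N)$ {\it essential} if it fixes no nonzero vector, noted that invariance under such a group keeps the hot spot at the origin, and proposed the converse:
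\begin{quote}
{\it If the origin is a stationary hot spot, then $\Om$ is invariant under an essential group.}
\end{quote}
Magnanini and Sakaguchi characterized stationary critical points by a balance law \cite{MS1}, and confirmed the conjecture for triangles and quadrangles \cite{MS3} and for pentagons and hexagons whose sides all touch an inscribed circle \cite{MS4}. See \cite{Ma} for a survey. To our knowledge, the conjecture had not been decided in any dimension $N\ge2$.

Our first result shows that it is false.

\begin{theorem}\label{th:counter}
For every $N\ge7$ there is a bounded, uniformly convex domain $\Om\subset\RR^N$ with real-analytic boundary such that the origin is a stationary hot spot and all the isometries of $\Om$ fix pointwise a subspace of dimension $N-6$.

For $N\ge17$ there is also a domain of this kind with exactly two isometries: the identity and the map $(x,y)\mapsto(-x,y)$ of $\RR^{16}\times\RR^{N-16}$.
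\end{theorem}

The domains are explicit, and can be taken arbitrarily close to a ball. In $\RR^7$, whose points we write as $(X,y)$ with $X$ a real $2\times3$ matrix and $y\in\RR$, one example is the component containing the origin of
$$
\big\{\,|X|^2+2y^2+\ep\,y\,\big(|X|^4-8\det XX^T\big)<1\,\big\},\qquad \ep>0\mbox{ small}.
$$
This domain has a symmetry that acts on the relevant functions and commutes with the Laplacian, but is not induced by any isometry of $\RR^7$.

Symmetries of this type can be described as follows. A {\it Laplacian algebra} \cite{MR} is an algebra $\cA$ of real polynomials on $\RR^N$ that contains $1$ and $|x|^2$ and satisfies $\De\cA\subset\cA$. Its {\it fibres} are the common level sets of its elements, and we say that $\Om$ is {\it $\cA$-invariant} if it is a union of fibres. The invariant polynomials of a subgroup of $O(N)$ form a Laplacian algebra, and the group is essential exactly when this algebra contains no nonzero linear form.

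Like true symmetries, these act on nonlinear problems too. Consider
\begin{equation}\label{semi}
v_t-\De v=\psi(t,v)\ \mbox{ in }\Om\times(0,\infty),\qquad v=0\ \mbox{ on }\big(\pa\Om\times(0,\infty)\big)\cup\big(\Om\times\{0\}\big).
\end{equation}
We call $\psi$ {\it admissible} if it is bounded, measurable in $t$, and Lipschitz in $v$ uniformly in $t$. Then \eqref{semi} has a unique solution, and $Dv$ is continuous in $\Om\times(0,\infty)$. We introduce the condition
\begin{itemize}
\item[(S)] $Dv(0,t)=0$ for every $t>0$ and every admissible $\psi$.
\end{itemize}
If $\psi\equiv1$, then $v_t$ solves \eqref{heat}. Thus (S) implies that the origin is a stationary hot spot.

\begin{theorem}\label{th:char}
Let $\Om\subset\RR^N$ be a bounded convex domain containing the origin.
\begin{itemize}
\item[(i)] Condition (S) holds if and only if $\Om$ is $\cA$-invariant for some Laplacian algebra $\cA$ that contains no nonzero linear form.
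\item[(ii)] If $N\le6$, then (S) holds if and only if $\Om$ is invariant under an essential group.
\end{itemize}
\end{theorem}

The domains of Theorem \ref{th:counter} satisfy (S), so the bound $N\le6$ is sharp. The semilinear form of the conjecture is therefore settled in every dimension. We stress that (S) asks for more than a stationary hot spot of \eqref{heat}. We do not decide the original conjecture for $N\le6$. Theorem \ref{th:char} shows only that a counterexample there would have to depend on the linearity of the equation.

Several ingredients come from other fields. The quartic above is Cartan's isoparametric polynomial in $\RR^6$ \cite{Ca}, and the example in $\RR^{17}$ uses the Clifford systems of \cite{FKM,Ra2}. Geometers know that an isometry of an orbit space need not lift (see \cite{Me}). The averaging operator of Section \ref{sec:hidden} is that of \cite{LR,MR}. The proof of Lemma \ref{le:saturation} adapts the saturation technique of control theory \cite{JK,AS}. Finally, Proposition \ref{pr:low} is close to the homogeneity theorems for low-dimensional Riemannian foliations of spheres \cite{GG,Ra1}. We prove it directly, because we must compare different connected components of a fibre, and this is the step that fails in dimension seven.

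Theorem \ref{th:counter} is proved in Section \ref{sec:hidden} and Theorem \ref{th:char} in Section \ref{sec:semi}. In Section \ref{sec:nonlinear} we show that the first example also works for the functionals and the fully nonlinear equations considered in \cite{CMS}.

\section{Conductors with a hidden symmetry}\label{sec:hidden}

\subsection{Laplacian algebras and averaging}

Let $\cA$ be a Laplacian algebra. Since $2\,Df\cdot Dg=\De(fg)-f\De g-g\De f$, we have
$$
Df\cdot Dg\in\cA\quad\mbox{ for all } f,g\in\cA.
$$
In particular $\cA$ is stable under $x\cdot D$, so it contains the homogeneous components of its elements. Write a homogeneous $f\in\cA$ as $\sum_j|x|^{2j}h_j$, with $h_j$ harmonic. The summands are eigenvectors of $|x|^2\De$ with distinct eigenvalues, hence they belong to $\cA$. Applying $\De^j$, we find that $h_j\in\cA$.

Let $\cE$ be the closure in $L^2(\RR^N)$ of the continuous, compactly supported functions that are constant on the fibres of $\cA$. By the Stone--Weierstrass theorem and the previous remarks,
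\begin{equation}\label{E}
\cE=\bigoplus_{l\ge0}L^2\big((0,\infty),r^{N-1}dr\big)\otimes\cA_l,
\end{equation}
where $\cA_l$ is the space of spherical harmonics of degree $l$ that come from $\cA$. If $\cA$ contains no nonzero linear form, then
\begin{equation}\label{perp}
x_i\,\eta(|x|)\perp\cE\quad\mbox{ for } i=1,\dots,N\mbox{ and }\eta\in C_c([0,\infty)).
\end{equation}

\begin{proposition}\label{pr:suff}
Let $\cA$ be a Laplacian algebra that contains no nonzero linear form, and let $\Om$ be a bounded, convex, $\cA$-invariant domain containing the origin. Then (S) holds.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cE$. By \eqref{E}, $\Pi$ acts only on the angular variable and commutes with the Laplace--Beltrami operator. Hence it maps $H^1(\RR^N)$ into itself and is symmetric with respect to $\int Dv\cdot Dw\,dx$.

The quotient of a large closed ball by the fibres is compact and metrizable, and the image of $\Om$ is open in it. Therefore $\chi_\Om$ is an increasing limit of continuous functions that are constant on fibres. It follows that $\chi_\Om\cE\subset\cE$, so $\Pi$ commutes with multiplication by $\chi_\Om$. As $\Om$ is convex, $H^1_0(\Om)$ consists of the functions in $H^1(\RR^N)$ that vanish a.e.\ outside $\Om$. Thus $\Pi$ preserves $H^1_0(\Om)$ and commutes with the Dirichlet heat semigroup $e^{t\De}$ of $\Om$.

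Moreover, $\chi_\Om\,\psi(t,w)\in\cE$ whenever $w\in\cE$. So the Picard iterates for \eqref{semi} stay in $\cE$, and $v(\cdot,t)\in\cE$ for all $t$. By \eqref{perp}, $x_i\,v(x,t)$ has mean zero on every small sphere centred at the origin. This gives $Dv(0,t)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{th:counter}}

Write $z=(x,y)\in\RR^n\times\RR^m$, with $m\ge1$. Fix numbers $1<a_1<\dots<a_m$ and a nonzero homogeneous polynomial $h$ on $\RR^n$ of even positive degree. Set
$$
q(z)=|x|^2+\sum_{i=1}^ma_iy_i^2,\qquad p(z)=(y_1+\dots+y_m)\,h(x),
$$
and
\begin{equation}\label{dom}
\Om=\{z:\ |z|<2,\ q(z)+\ep\,p(z)<1\}.
\end{equation}
For small $\ep>0$, the Hessian of $q+\ep p$ is positive definite for $|z|\le2$, and $q+\ep p>1$ for $|z|=2$. Hence $\Om$ is uniformly convex, with real-analytic boundary.

\begin{lemma}\label{le:isom}
Every $T\in O(n+m)$ that preserves $\Om$ has the form $T(x,y)=(Ax,\sigma y)$, where $A\in O(n)$, $\sigma=\pm1$ and $h\circ A=\sigma h$.
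\end{lemma}

\begin{proof}
The degree $\mu$ of $p$ is odd. For $|\theta|=1$, let $r_+\theta$ and $-r_-\theta$, with $r_\pm>0$, be the points of $\pa\Om$ on the line $\RR\theta$. Then
$$
q(\theta)\,r_+^2+\ep\,p(\theta)\,r_+^\mu=1,\qquad q(\theta)\,r_-^2-\ep\,p(\theta)\,r_-^\mu=1,
$$
so $r_+$ and $r_-$ determine $q(\theta)$ and $p(\theta)$. Therefore $q\circ T=q$ and $p\circ T=p$. The first identity gives $T(x,y)=(Ax,\sigma_1y_1,\dots,\sigma_my_m)$ with $\sigma_i=\pm1$. The second gives $h\circ A=\sigma_ih$ for every $i$.
\end{proof}

In each of the two examples below we exhibit a Laplacian algebra that contains $q$ and $p$ but no nonzero linear form. Then $\Om$ is invariant, so (S) holds by Proposition \ref{pr:suff} and the origin is a stationary hot spot. Every isometry of $\Om$ fixes the hot spot, hence it is orthogonal and Lemma \ref{le:isom} applies.

\medskip
\noindent{\it The first example.} Take $n=6$. We regard a point of $\RR^6$ as a $2\times3$ matrix $X$, with rows $\xi,\zeta\in\RR^3$, and put
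\begin{equation}\label{cartan}
h(X)=|X|^4-8\,\delta(X),\qquad \delta(X)=\det XX^T=|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2.
\end{equation}
One computes $\De\delta=4|X|^2$ and $|D\delta|^2=4|X|^2\delta$. Hence
$$
\De h=0,\qquad |Dh|^2=16\,|X|^6,
$$
and consequently
$$
\De\big(|X|^{2i}h^j\big)=2i\,(2i+4+8j)\,|X|^{2i-2}h^j+16\,j(j-1)\,|X|^{2i+6}h^{j-2}.
$$
Thus $\De$ preserves the parity of $j$, and
$$
\cA=\operatorname{span}\big\{\,|X|^{2i}\,h^j\,y^\beta:\ j+|\beta|\mbox{ is even}\,\big\}
$$
is a Laplacian algebra on $\RR^{6+m}$. It contains $q$ and $p$, and no nonzero linear form.

We claim that no $A\in O(6)$ satisfies $h\circ A=-h$. The cone $\{h=|X|^4\}$ contains the three-dimensional subspace $\{\zeta=0\}$. If such an $A$ existed, the cone
$$
\{h=-|X|^4\}=\{\,|\xi|=|\zeta|,\ \xi\cdot\zeta=0\,\}
$$
would contain a three-dimensional subspace too. The map $X\mapsto\xi$ is injective on that subspace, which therefore has the form $\{\zeta=B\xi\}$. The $3\times3$ matrix $B$ would be both orthogonal and skew-symmetric, which is impossible.

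So $\sigma=1$ in Lemma \ref{le:isom}, and every isometry of $\Om$ fixes $\{0\}\times\RR^m$ pointwise.

\medskip
\noindent{\it The second example.} Take $n=16$. There are symmetric $16\times16$ matrices $P_0,\dots,P_8$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. They generate the full matrix algebra, and $P_0P_1\cdots P_8=\pm I$ (see \cite{FKM}). The quadratic forms $\pi_i(x)=P_ix\cdot x$ satisfy
$$
\De\pi_i=0,\qquad D\pi_i\cdot D\pi_j=4\delta_{ij}|x|^2.
$$
Hence the products $|x|^{2i}\pi^\gamma y^\beta$ with $|\gamma|+|\beta|$ even span a Laplacian algebra with no nonzero linear form. It contains $q$ and $p$ if we choose
$$
h=\sum_{i=0}^8 c_i\pi_i^3,\qquad 0<c_0<\dots<c_8.
$$
Suppose that $h\circ A=\sigma h$, with $A\in O(16)$. Put $h_j=\sum_ic_i^{2j+1}\pi_i$ and $w=\sum_ic_i^2\pi_i^2$. Then
$$
\De h=24|x|^2h_0,\qquad Dh\cdot Dh_0=12|x|^2w,\qquad Dw\cdot Dh_j=8|x|^2h_{j+1}.
$$
These identities give in turn $h_0\circ A=\sigma h_0$, $w\circ A=w$, and $h_j\circ A=\sigma h_j$ for all $j$. By Vandermonde's determinant, $\pi_i\circ A=\sigma\pi_i$, that is, $A^TP_iA=\sigma P_i$. Multiplying these nine equations, we get $\sigma=1$. So $A$ commutes with every $P_i$, and $A=\pm I$. Both signs occur, because $h$ is even. The proof of Theorem \ref{th:counter} is complete. \qed

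\section{A class of semilinear heat equations}\label{sec:semi}

\subsection{From a stationary point to a Laplacian algebra}

In this subsection $\Om$ is a bounded convex domain that satisfies (S). Let $\cR$ be the closure in $L^2(\Om)$ of the set of all states $v(\cdot,T)$, where $T>0$ and $v$ solves \eqref{semi} for some admissible $\psi$. Then $0\in\cR$, and bounded functions are dense in $\cR$. By continuing a solution with $\psi=0$, we see that
\begin{equation}\label{R1}
e^{t\De}\cR\subset\cR\quad\mbox{ and }\quad D(e^{t\De}w)(0)=0\ \mbox{ for } w\in\cR,\ t>0.
\end{equation}

Now let $\psi_0:\RR\to\RR$ be bounded and Lipschitz, and continue a solution with $\psi=K\psi_0$ for a time $1/K$. This amounts to solving $v_s=K^{-1}\De v+\psi_0(v)$ up to $s=1$. By Duhamel's formula and Gronwall's lemma, as $K\to\infty$ the solution converges in $L^2(\Om)$ to that of $v_s=\psi_0(v)$. Hence
\begin{equation}\label{R2}
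\Phi\circ w\in\cR\ \mbox{ for } w\in\cR,\ \mbox{ where $\Phi$ is the time-one map of } \dot v=\psi_0(v).
\end{equation}

\begin{lemma}\label{le:saturation}
The set
$$
\cL=\{a\in L^\infty(\Om):\ w+ca\in\cR\ \mbox{ for all } w\in\cR,\ c\in\RR\}
$$
is an algebra. It contains $1$, is contained in $\cR$, and is stable under $e^{s\De}$ for $s>0$.
\end{lemma}

\begin{proof}
Clearly $\cL$ is a linear space, and $\cL\subset\cR$. Taking $\psi_0$ constant in \eqref{R2}, we get $1\in\cL$.

Let $a\in\cL$ and $c\in\RR$, and let $w\in\cR$ be bounded. For large $K$ choose $\psi_0(s)=cs^2/K^2$ for $|s|\le 2K(1+\|a\|_\infty)$. On the range of $w+Ka$ we have $\Phi(s)=s/(1-cs/K^2)$. Therefore
$$
\Phi\circ(w+Ka)-Ka=w+ca^2+O(1/K)
$$
uniformly in $\Om$. The left-hand side belongs to $\cR$, and hence so does $w+ca^2$. By density this holds for every $w\in\cR$. Thus $a^2\in\cL$, and $\cL$ is an algebra.

Finally, let $w\in\cR$ and $t>s_1>\dots>s_j>0$. By alternating the heat flow with additions of multiples of $a$, we find that
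$$
e^{t\De}w+\sum_ic_i\,e^{s_i\De}a\in\cR\quad\mbox{ for all } c_1,\dots,c_j\in\RR.
$$
The map $s\mapsto e^{s\De}a\in L^2(\Om)$ is analytic for $s>0$. So the closed span of its values on $(0,t)$ contains all of its values. Hence $e^{t\De}w+c\,e^{s\De}a\in\cR$ for every $s>0$, and we let $t\to0$.
\end{proof}

\begin{proposition}\label{pr:nec}
The domain $\Om$ is $\cA$-invariant for some Laplacian algebra $\cA$ that contains no nonzero linear form.
\end{proposition}

\begin{proof}
If $a\in\cL\cap C^\infty(\Om)$, then $e^{s\De}a$ is smooth in $\Om\times[0,\infty)$. Thus $Da(0)=0$ by \eqref{R1}, and $(e^{s\De}a-a)/s\to\De a$ in $C^\infty(\Om)$ as $s\to0$. The closure $\cC$ of $\cL\cap C^\infty(\Om)$ in $C^\infty(\Om)$ is therefore an algebra that is stable under $\De$, and all of its elements are critical at the origin.

Let $\cJ$ be the set of formal power series that agree, up to each given order, with the Taylor series at $0$ of some element of $\cC$. It is an algebra, it is stable under $\De$ and under $(f,g)\mapsto Df\cdot Dg$, and its elements have no linear term.

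The torsion function $\tau=\int_0^\infty e^{s\De}1\,ds$ belongs to $\cL$, so its Taylor series belongs to $\cJ$. In a bounded convex domain $\sqrt\tau$ is concave \cite{Ke}, and its Hessian is negative definite by the constant rank theorem \cite{CF,KL}. Since $D\tau(0)=0$, the matrix $M=D^2\tau(0)$ is invertible.

We show that $|x|^2\in\cJ$. Applying $D\tau\cdot D$ repeatedly to $\tau$, we obtain elements of $\cJ$ of the form $M^jx\cdot x+O(|x|^3)$, for all $j\ge1$. By the Cayley--Hamilton theorem, some element of $\cJ$ equals $|x|^2+O(|x|^3)$. Suppose that $f=|x|^2+f_j+O(|x|^{j+1})$ is in $\cJ$, with $f_j$ homogeneous of degree $j\ge3$. Then $|Df|^2-4f=(4j-4)f_j+O(|x|^{j+1})$, and so
$$
f-\frac{|Df|^2-4f}{4j-4}=|x|^2+O(|x|^{j+1}).
$$
The claim follows by induction.

Thus $\cJ$ is stable under $x\cdot D$, and it contains the homogeneous components of its elements. The polynomials in $\cJ$ form a Laplacian algebra $\cA$ with no nonzero linear form, and $\cA$ contains every homogeneous term of the Taylor series of $\tau$.

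If $x$ and $x'$ lie in the same fibre, then $\tau(sx)=\tau(sx')$ for small $s>0$. By analyticity this persists as long as both points stay in $\Om$. As $\tau$ is positive in $\Om$ and vanishes on $\pa\Om$, the two rays leave $\Om$ at the same value of $s$. Hence $\Om$ is $\cA$-invariant.
\end{proof}

\subsection{Laplacian algebras in dimension at most six}

For a Laplacian algebra $\cA$, consider the compact group
$$
G=\{A\in O(N):\ f\circ A=f\ \mbox{ for all } f\in\cA\},
$$
and let $G^0$ be its identity component.

\begin{proposition}\label{pr:low}
If $N\le6$ and $\cA$ contains no nonzero linear form, then $G$ is essential.
\end{proposition}

We first describe the fibres, in any dimension. Let $k$ be the largest dimension of the spaces $\{Df(x):f\in\cA\}$. Choose $f_1,\dots,f_k\in\cA$ such that $J=\det(Df_i\cdot Df_j)\in\cA$ does not vanish identically. Call a fibre $\Si$ {\it regular} if $J\ne0$ on it. Where $J\neq0$, every $f\in\cA$ is locally a function of $f_1,\dots,f_k$. So a regular fibre is a compact submanifold of dimension $d=N-k$, possibly disconnected.

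The fields $Df|_\Si$, $f\in\cA$, are normal to $\Si$ and have constant scalar products. They form a Euclidean space $\cN$ of dimension $k$, which contains the position vector $x$. For $Z,W\in\cN$ and $U$ tangent to $\Si$, let $S_ZU$ be the tangential part of $D_UZ$, and define the tangent field $b(Z,W)$ by
$$
b(Z,W)\cdot U=D_UZ\cdot W.
$$
The operators $S_Z$ are symmetric and $b$ is antisymmetric. Moreover
\begin{equation}\label{radial}
S_x=I,\qquad b(x,\cdot)=0.
\end{equation}

\begin{lemma}\label{le:fibre}
Let $\Si$ be a regular fibre.
\begin{itemize}
\item[(i)] For $Z,W\in\cN$ and $j\ge0$, the eigenvalues of $S_Z$ and the numbers $S_Z^j\,b(Z,W)\cdot b(Z,W)$ are constant on the whole of $\Si$.
\item[(ii)] An isometry between connected open subsets of $\Si$ that preserves all the $S_Z$ and all the $b(Z,W)$ is the restriction of an element of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
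For $f\in\cA$, let $w$ be the local analytic solution of $w_t+\frac12|Dw|^2=0$ with $w(\cdot,0)=f$. By recursion, its Taylor coefficients in $t$ belong to $\cA$. Along the line $t\mapsto(x+tDf(x),t)$ we have
$$
Dw=Df(x),\qquad D^2w=D^2f(x)\big(I+tD^2f(x)\big)^{-1}.
$$
Differentiation along these lines is the operator $\pa_t+Dw\cdot D$, which preserves power series in $t$ with coefficients in $\cA$. We apply it repeatedly to $\De w$ and to $g\in\cA$, and set $t=0$. This shows that
\begin{equation}\label{HJ}
\tr\,(D^2f)^j\in\cA\quad\mbox{ and }\quad g\big(x+Df(x)\big)\in\cA.
\end{equation}

(i) Let $Z=Df|_\Si$ and $b_Z=b(Z,\cdot)$. In the splitting $\cN\oplus T\Si$,
$$
D^2f=\begin{pmatrix}Q&b_Z^T\\ b_Z&S_Z\end{pmatrix}.
$$
The block $Q$ is constant on $\Si$, because
$$
2D^2f(Dg,Dh)=Dg\cdot D(Df\cdot Dh)+Dh\cdot D(Df\cdot Dg)-Df\cdot D(Dg\cdot Dh)
$$
belongs to $\cA$ for $g,h\in\cA$. By adding to $f$ a quadratic form in the functions $f_i-f_i|_\Si$, we can make $Q$ any symmetric matrix without changing $Z$. By \eqref{HJ}, for small $Z$ the function
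$$
\det(I+D^2f)=\det(I+S_Z)\,\det\big(I+Q-b_Z^T(I+S_Z)^{-1}b_Z\big)
$$
is constant on $\Si$, whatever $Q$ is. Hence $\det(I+S_Z)$ and $b_Z^T(I+S_Z)^{-1}b_Z$ are constant on $\Si$. We replace $Z$ by $tZ$ and expand in $t$.

(ii) Let $\iota$ be the isometry. Together with the map $Z(y)\mapsto Z(\iota y)$ of normal bundles, it preserves the second fundamental form and the normal connection. By the uniqueness part of the fundamental theorem of submanifolds, $\iota$ extends to a rigid motion $A$ whose linear part takes $Z(y)$ to $Z(\iota y)$. Choosing $Z=x$, we see that $A$ is linear. By \eqref{HJ}, for $g\in\cA$,
$$
g\big(A(y+Z(y))\big)=g\big(\iota y+Z(\iota y)\big)=g\big(y+Z(y)\big).
$$
The points $y+Z(y)$ fill an open set, so $g\circ A=g$.
\end{proof}

Let $Z_1,\dots,Z_k$ be an orthonormal basis of $\cN$. Write $S_\alpha=S_{Z_\alpha}$, and let $b_{\alpha\beta}$ be the $1$-form dual to $b(Z_\alpha,Z_\beta)$. The equations of Codazzi and Ricci read
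\begin{equation}\label{CR}
d^\nabla S_\alpha=\sum_\beta b_{\alpha\beta}\wedge S_\beta,\qquad
db_{\alpha\beta}=\langle[S_\alpha,S_\beta]\,\cdot\,,\cdot\,\rangle+\sum_\gamma b_{\alpha\gamma}\wedge b_{\gamma\beta}.
\end{equation}
By the equation of Gauss, the sectional curvature of a tangent plane is the sum over $\alpha$ of the determinants of the compressions of $S_\alpha$ to that plane.

For a local orthonormal frame $e_1,\dots,e_d$ of $\Si$, put $c_{ij}^l=\nabla_{e_i}e_j\cdot e_l$. We call the frame {\it rigid} if the $c_{ij}^l$ and the components of all the $S_Z$ and $b(Z,W)$ are constant. Two frames with the same constant structure coefficients are locally equivalent. So, by Lemma \ref{le:fibre}(ii), two points that have rigid frames with the same constants lie in the same $G$-orbit. In particular, if there is a rigid frame near each point of a component of $\Si$, then $G^0$ is transitive on that component.

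\begin{lemma}\label{le:three}
Let $d=3$, and let $S_Z$ have distinct eigenvalues $\lam_1,\lam_2,\lam_3$, with local eigenframe $e_1,e_2,e_3$. Suppose that the components of $d^\nabla S_Z$ and the sectional curvature $K_{12}$ of the plane spanned by $e_1,e_2$ are constant. Then the $c_{ij}^l$ are constant. If $d^\nabla S_Z=0$, they are determined by the $\lam_i$ and $K_{12}$, up to replacing $e_3$ by $-e_3$.
\end{lemma}

\begin{proof}
The components of $d^\nabla S_Z$ are $(\lam_j-\lam_l)c_{ij}^l-(\lam_i-\lam_l)c_{ji}^l$. Hence the coefficients with a repeated index are constant, and the three functions
$$
t=(\lam_2-\lam_3)\,c_{12}^3,\qquad(\lam_3-\lam_1)\,c_{23}^1,\qquad(\lam_1-\lam_2)\,c_{31}^2
$$
differ by constants. All these constants vanish if $d^\nabla S_Z=0$. Next,
$$
K_{12}=-c_{12}^3c_{23}^1+c_{23}^1c_{31}^2+c_{31}^2c_{12}^3+\dots,
$$
where each omitted term contains a coefficient with a repeated index, and only such coefficients are differentiated. So $K_{12}$ is a quadratic polynomial in $t$ with constant coefficients, whose leading coefficient is
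$$
\frac{-2}{(\lam_2-\lam_3)(\lam_3-\lam_1)}\ne0.
$$
Thus $t$ is constant. If $d^\nabla S_Z=0$, the polynomial has no lower order terms. Then $t^2$ is determined, and replacing $e_3$ by $-e_3$ changes the sign of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:low}]
Suppose that $G$ fixes a vector $e\ne0$. We shall prove that $G$ is transitive on every regular fibre. This leads to a contradiction. Indeed, $e\cdot x$ is then constant on regular fibres, so the continuous functions $\min(1,jJ)\,(e\cdot x)\,\eta(|x|)$ belong to $\cE$. As $j\to\infty$ they converge in $L^2$ to $(e\cdot x)\,\eta(|x|)$, which violates \eqref{perp}.

Fix a regular fibre $\Si$, and let $\cN'$ be the orthogonal complement of $x$ in $\cN$. Thus $\dim\cN'\le5-d$. By Lemma \ref{le:fibre}(i), $b$ vanishes either everywhere or nowhere on $\Si$. By \eqref{radial}, it vanishes if $d\ge4$. So there are four cases.

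\medskip
\noindent{\it Case 1: $d\le1$.} If $d=0$, the orthogonal map $Z(y)\mapsto Z(y')$ takes $y$ to $y'$ and belongs to $G$, by the last step in the proof of Lemma \ref{le:fibre}(ii). If $d=1$, each $S_Z$ is a constant, and $b(Z,W)=\beta(Z,W)e_1$, where the polynomial $\beta^2$ is the same at all points. So $\beta$ is determined up to sign, and the sign is fixed by the choice of $e_1$. All points have rigid frames with the same constants, and $G$ is transitive on $\Si$.

\medskip
\noindent{\it Case 2: $d\ge2$ and $b=0$.} By \eqref{CR}, the $S_Z$ commute and $d^\nabla S_Z=0$. On their common eigenspaces $E_1,\dots,E_\nu$ they act as $Z\cdot n_1,\dots,Z\cdot n_\nu$, with distinct $n_i\in\cN$. The $n_i$ and their multiplicities are the same at all points of $\Si$, since they are read off from the factors of $\det(I+S_Z)$.

Let $\nu\le2$. The tensor $\nabla S_Z$ is totally symmetric, and it vanishes when two of its arguments lie in the same $E_i$. Hence it is zero, and the $E_i$ are parallel. Locally, $\Si$ is a product of spaces of constant curvature $|n_i|^2$ tangent to the $E_i$. So Lemma \ref{le:fibre}(ii) applies to any two points, and $G$ is transitive on $\Si$.

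Let $\nu=d=3$. A generic $S_Z$ has distinct eigenvalues. By Lemma \ref{le:three}, all points have rigid frames with the same constants, and again $G$ is transitive on $\Si$.

In the remaining case $\nu\ge3$ and $d=4$, and a component $M$ of $\Si$ is a compact isoparametric hypersurface of a five-dimensional sphere. By M\"unzner's theorem \cite{Mu}, $M$ is a regular level set, in that sphere, of a homogeneous polynomial of degree $\nu$, and the multiplicities are all equal if $\nu$ is odd. So $\nu=4$. Then $M=-M$, and $Z(-y)=-Z(y)$ on $M$ for all $Z\in\cN$. By Lemma \ref{le:fibre}(ii), $-I\in G$. This is impossible, since $G$ fixes $e$.

\medskip
\noindent{\it Case 3: $d=2$ and $b\ne0$.} We show that this case does not occur. Let $M$ be a component of $\Si$. Choose $a=b(X,Y)\ne0$, set $e_1=a/|a|$, and complete it to a local frame $e_1,e_2$.

Since $\dim\cN'\le3$, every element of $\Lambda^2\cN'$ is decomposable. So all the scalar products of the fields $b(Z,W)$ are constant, and by continuity so are their components. If $b(Z,W)\ne0$, then the constancy of $S_Z\,b(Z,W)\cdot b(Z,W)$, $\tr S_Z$ and $\det S_Z$ shows that $S_Z$ has constant components. Such fields $Z$ span $\cN$.

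Write $\nabla_{e_1}e_1=\kappa_1e_2$ and $\nabla_{e_2}e_1=\kappa_2e_2$. The curl of $a$ is $|a|\kappa_1$, so $\kappa_1$ is constant by \eqref{CR}. The Gauss curvature of $M$ is constant, and it is zero by the Gauss--Bonnet theorem, because $a$ has no zeros. Therefore
$$
e_1(\kappa_2)+\kappa_1^2+\kappa_2^2=0.
$$
Evaluating this at the maximum and minimum points of $\kappa_2=\diver e_1$, we get $\kappa_1=\kappa_2=0$. The frame is thus rigid, and $G^0$ is transitive on $M$.

An element of $G^0$ that fixes $y\in M$ fixes $a(y)$ and every $Z(y)$. Having determinant one, it is the identity. So $G^0$ has dimension two and is a torus. It fixes $e$, hence it is a maximal torus in the rotation group of $e^\perp$, a space of dimension four or five. Its orbit $M$ is then a product of two circles, along which the invariant normal fields are parallel in the normal bundle. This means that $b=0$, a contradiction.

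\medskip
\noindent{\it Case 4: $d=3$ and $b\ne0$.} This case does not occur either. Here $\dim\cN'=2$. For an orthonormal basis $X,Y$ of $\cN'$, let $a=b(X,Y)$ and let $\alpha$ be the dual $1$-form. Then \eqref{CR} becomes
\begin{equation}\label{CR3}
d^\nabla S_X=\alpha\wedge S_Y,\qquad d^\nabla S_Y=-\alpha\wedge S_X,\qquad d\alpha=\langle[S_X,S_Y]\,\cdot\,,\cdot\,\rangle.
\end{equation}
Let $M$ be a component of $\Si$.

Suppose first that every $S_Z$ has a repeated eigenvalue, so that it is a multiple of $I$ plus an operator of rank at most one. For unit vectors $U\ne\pm U'$, the operator $U\otimes U-U'\otimes U'$ has three distinct eigenvalues. Hence we can choose the basis so that $S_Y=cI$ at one point, and then on all of $\Si$ by Lemma \ref{le:fibre}(i). The second equation in \eqref{CR3} gives $S_X=\gamma\,e_1\otimes e_1$, where $e_1=a/|a|$ and $\gamma$ is constant. Evaluating the first equation on the pairs $(e_1,U)$ with $U\perp e_1$ and taking the trace, we get
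$$
-\gamma\diver e_1=2c\,|a|.
$$
Integration over $M$ shows that $c=0$. By the Gauss equation and \eqref{radial}, $M$ has constant positive curvature, while $\alpha$ is a closed $1$-form without zeros. This is impossible, since $\alpha$ lifts to an exact form on a sphere.

So we may assume that $S_X$ has distinct eigenvalues $\lam_i$. Let $s_{ij}$ be the components of $S_Y$ in a local eigenframe of $S_X$. The components of $a$ are constant, because the numbers $S_X^ja\cdot a$ are. Since $\tr(S_X+rS_Y)^j$ is constant for every $r$, so are
$$
\tr S_Y,\quad \tr S_XS_Y,\quad \tr S_X^2S_Y,\qquad \tr S_Y^2,\quad \tr S_XS_Y^2,\qquad \tr S_Y^3.
$$
The first three show that the $s_{ii}$ are constant. The next two confine $(s_{12}^2,s_{13}^2,s_{23}^2)$ to a line with direction $(\lam_1-\lam_2,\lam_3-\lam_1,\lam_2-\lam_3)$. The last one expresses $s_{12}s_{13}s_{23}$ as an affine function on that line. The square of this product, however, is a polynomial of degree exactly three on the line. So the $s_{ij}$ take finitely many values, and are constant. By \eqref{CR3}, the Gauss equation and Lemma \ref{le:three}, the frame is rigid. Thus $G^0$ is transitive on $M$.

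It follows that $e\cdot x$ and $e\cdot Z$, $Z\in\cN$, are constant on $M$. So $e$ coincides along $M$ with an element of $\cN$, which is independent of $x$ and satisfies $b(e,\cdot)=0$. As $\dim\cN=3$, \eqref{radial} now gives $b=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{th:char}}

Part (i) is the union of Propositions \ref{pr:suff} and \ref{pr:nec}. If $N\le6$ and (S) holds, then the group $G$ of the algebra given by Proposition \ref{pr:nec} preserves $\Om$, and it is essential by Proposition \ref{pr:low}. Conversely, if an essential group preserves $\Om$, then by uniqueness it preserves the solution of \eqref{semi}. It then fixes the vector $Dv(0,t)$, which must be zero. \qed

\begin{rmk}
In the first example of Section \ref{sec:hidden}, with $N=7$, a generic fibre has two components. They lie over opposite values of $(h,y)$, and no element of $G$ exchanges them. Each of them is a copy of an isoparametric hypersurface with four principal curvatures. In Case 2 above such a hypersurface could only appear for $N=6$, where there is no room for the additional coordinate $y$.
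\end{rmk}

\section{Results for minimizers and for fully nonlinear elliptic and parabolic equations}\label{sec:nonlinear}

The hidden symmetry of the first example acts on every isotropic problem of second order. Let $\Om\subset\RR^{6+m}$ be given by \eqref{dom} and \eqref{cartan}. We consider the functional
$$
\mathcal{I}(v)=\int_\Om\big[\varphi(|Dv|)-v\big]\,dz,
$$
with $\varphi$ continuous, and continuous operators $F$ such that
\begin{equation}\label{iso}
F(r,A\xi,AMA^T)=F(r,\xi,M)\quad\mbox{ for all } A\in O(6+m).
\end{equation}
Uniqueness of the minimizer of $\mathcal I$ is proved in \cite{CMS} for a class of degenerate and non-differentiable convex integrands.

\begin{theorem}\label{th:nonlinear}
Assume one of the following:
\begin{itemize}
\item[(i)] $u$ is the unique minimizer of $\mathcal I$ in $W^{1,\infty}_0(\Om)$;
\item[(ii)] $u$ is the unique solution in $C^\infty(\Om)\cap C(\overline\Om)$ of $F(u,Du,D^2u)=0$ that vanishes on $\pa\Om$;
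\item[(iii)] $u$ is the unique bounded solution in $C^\infty(\Om\times(0,\infty))$ of $u_t=F(u,Du,D^2u)$ that continuously attains given constants on $\pa\Om\times(0,\infty)$ and on $\Om\times\{0\}$.
\end{itemize}
Then, at every time in case (iii),
$$
u(-X,y)=u(X,y)\quad\mbox{ and }\quad u(0,-y)=u(0,y).
$$
In particular, $Du(0)=0$ if $u$ is differentiable at the origin. If $u$ has a single maximum point, or a single minimum point, that point is the origin.
\end{theorem}

\begin{proof}
The group $O(2)\times O(3)$ acts by $X\mapsto A_1XA_2^T$ and preserves $\Om$. By uniqueness it preserves $u$, which gives the first identity. So $u$ is determined by
$$
V(s,y)=u(\diag s,y),\qquad s=(s_1,s_2),
$$
where $\diag s$ is the $2\times3$ matrix with diagonal entries $s_1,s_2$ and zeros elsewhere. The function $V$ is invariant under signed permutations of $s$, and
$$
|\diag s|=|s|,\qquad h(\diag s)=\operatorname{Re}\,(s_1+is_2)^4.
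$$
The rotation $R$ of the $s$-plane by $\pi/4$ normalizes the group of signed permutations and changes the sign of $h$. Hence $V(Rs,-y)$ defines another invariant function $\tilde u$ on $\Om$, with the same initial and boundary values. It is enough to prove that $\tilde u=u$, since $\tilde u(0,y)=u(0,-y)$.

(i) Singular values are Lipschitz functions of $X$, so $\tilde u\in W^{1,\infty}_0(\Om)$. The diagonal matrices are orthogonal to the orbits, so $|Du|=|DV|$ almost everywhere. In terms of singular values, Lebesgue measure on $\RR^6$ has density proportional to
$$
|s_1s_2(s_1^2-s_2^2)|=\tfrac14\,\big|\operatorname{Im}\,(s_1+is_2)^4\big|,
$$
which is invariant under $R$. Therefore $\mathcal I(\tilde u)=\mathcal I(u)$, and $\tilde u=u$.

(ii), (iii) The invariant polynomials are generated by $|X|^2$, $h$ and $y$. By Schwarz's theorem \cite{Sc}, a smooth invariant function is locally a smooth function of these generators (and of $t$). We obtain $\tilde u$ by changing the signs of $h$ and $y$, so $\tilde u$ is smooth.

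Let $\rho$ be one of the vectors $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. There are an element $\kappa_\rho$ of the Lie algebra of $O(2)\times O(3)$ and a matrix $E_\rho$ such that $\kappa_\rho\diag s=(\rho\cdot s)E_\rho$ for all $s$. The four matrices $E_\rho$ form an orthogonal basis of the complement of the diagonal matrices. Invariance gives $D^2u(z)\,\kappa_\rho z=\kappa_\rho Du(z)$. Hence, at a point $(\diag s,y)$ where no $\rho\cdot s$ vanishes,
$$
Du=DV\oplus0,\qquad D^2u=D^2V\oplus\diag\Big(\frac{\rho\cdot D_sV}{\rho\cdot s}\Big)_\rho .
$$
The rotation $R$ permutes the four lines $\RR\rho$. So the pair $(D\tilde u,D^2\tilde u)$ at $(\diag s,y)$ is orthogonally equivalent to the pair $(Du,D^2u)$ at $(\diag Rs,-y)$. By \eqref{iso}, $\tilde u$ solves the equation on a dense set, and by continuity everywhere. Thus $\tilde u=u$.
\end{proof}

\end{document}
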